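\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{remark}[theorem]{\sc Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\tW}{\tilde W}
\newcommand{\step}[1]{\medskip\noindent\underline{Step #1:}}

\title{A short proof of the local minimality of $\R^N$-valued and $\Sp^N$-valued
Ginzburg--Landau vortices in the unit ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorems of Ignat and Nguyen on the
existence, uniqueness and local minimality of degree-one vortices in the unit ball of
$\R^N$. It treats the Ginzburg--Landau model, the $\Sp^N$-valued model and the
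two-parameter extended model together, for all convex $C^2$ potentials. The second
variation is split into only two parts, and the monotonicity of the profiles comes
from a single reflection. We also show that the non-escaping vortex is a strict local
minimizer at the threshold of escape, where its second variation degenerates.
\end{abstract}

\tableofcontents

\section{Introduction}

The degree-one vortex in the unit ball $B\subset\R^N$, $N\ge2$, is a local minimizer in
three related variational models. This was proved by Ignat and Nguyen \cite{IN}, who
also determined when the vortex escapes into an additional direction of the target.
The purpose of this paper is to give a much shorter proof of their results.

Throughout, the potentials satisfy
\begin{equation}\label{H}
W\in C^2((-\infty,1])\text{ and }\tW\in C^2([0,\infty))
\text{ are convex, non-negative, and vanish at }0.
\end{equation}
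In particular $W'(0)=0$, $tW'(t)\ge0$ and $\tW'\ge0$. For $\eps,\eta>0$, the
\emph{extended model} is the functional
\[
E_{\eps,\eta}[m]=\frac12\int_B\Big[|\nabla m|^2+\frac1{\eps^2}W(1-|m|^2)
+\frac1{\eta^2}\tW(m_{N+1}^2)\Big]dx
\]
on the maps $m\in H^1(B,\R^{N+1})$ with $m(x)=(x,0)$ on $\partial B$. Its restriction to
the maps $m=(u,0)$ is the \emph{Ginzburg--Landau (GL) model} $E^{GL}_\eps[u]$. Its
restriction to the maps with $|m|=1$ is the \emph{$\Sp^N$-valued model} $E^{MM}_\eta[m]$
of micromagnetics.

Write $r=|x|$ and $n=x/r$. In each model, an admissible map $m=(f(r)n,g(r))$ is a
critical point when $f,g\in C^2((0,1])$ solve
\begin{equation}\label{ODE}
\Delta f=\Big(\frac{N-1}{r^2}-a\Big)f,\qquad \Delta g=(b-a)g,\qquad f(1)=1,\quad g(1)=0.
\end{equation}
Here $\Delta=\partial_r^2+\frac{N-1}r\partial_r$ on radial functions, and
\[
b=\frac{\tW'(g^2)}{\eta^2},\qquad
a=\begin{cases}\eps^{-2}W'(1-f^2-g^2)&\text{in the extended and GL models},\\
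|\nabla m|^2+bg^2&\text{in the $\Sp^N$-valued model}.\end{cases}
\]
We call such a critical point an \emph{escaping vortex} if $g>0$ in $(0,1)$. We call it a
\emph{non-escaping vortex} if $g\equiv0$ and the model is the extended or the GL model;
these two models have the same non-escaping vortices. No sign or bound is assumed on
$f$. Local minimality always refers to the $H^1$ topology, and the second variation is
recalled in \eqref{Q}.

The following are the three main theorems of \cite{IN}, with the amendment explained in
Remark~\ref{rem}.

\begin{theorem}\label{thm:GL}
For $N\ge2$ and $\eps>0$, $E^{GL}_\eps$ has exactly one critical point of the form
$u_\eps=f_\eps(r)n$. It is a local minimizer with positive definite second variation.
\end{theorem}

\begin{theorem}\label{thm:MM}
For $2\le N\le6$ and $\eta>0$, $E^{MM}_\eta$ has exactly one escaping vortex $m_\eta$. It
is a local minimizer with positive definite second variation. If $3\le N\le6$, the
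equator map $(n,0)$ is unstable and $E^{MM}_\eta[m_\eta]<E^{MM}_\eta[(n,0)]$.
\end{theorem}

\begin{theorem}\label{thm:ext}
Let $N\ge2$, $\eps,\eta>0$ and $\bar m_\eps=(u_\eps,0)$.
\begin{enumerate}[(a)]
\item $E_{\eps,\eta}$ has at most one escaping vortex. When there is one, it is a local
minimizer with positive definite second variation, and $\bar m_\eps$ is unstable.
\item If $N\ge7$ or $W'(1)=0$, there is no escaping vortex. If $2\le N\le6$ and
$W'(1)>0$, there are $\eps_0\in(0,\infty)$ and a continuous non-decreasing function
$\eta_0:[0,\eps_0)\to[0,\infty)$ with $\eta_0(0)=0$, such that an escaping vortex exists
exactly when $\eps<\eps_0$ and $\eta>\eta_0(\eps)$.
\item When there is no escaping vortex, $\bar m_\eps$ is a strict local minimizer. Its
second variation is then positive definite, unless $2\le N\le6$, $W'(1)>0$ and
\[
\text{\rm(i) }\ \tW'(0)>0,\ \eps<\eps_0,\ \eta=\eta_0(\eps),
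\qquad\text{or}\qquad
\text{\rm(ii) }\ \tW'(0)=0,\ \eps=\eps_0.
\]
In these two cases it is non-negative, with kernel spanned by $(0,q_\eps)$ for a function
$q_\eps\in C^2(\bar B)$ that is positive in $B$ and zero on $\partial B$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem}
The statement of (c) in the November 2021 preprint of \cite{IN} lists only the exception
(i). Case (ii), which occurs for instance with $\tW(t)=t^2$, has to be added, since the
second variation does have a kernel there. The local minimality asserted in \cite{IN}
remains true in case (ii). We prove it in case (i) as well.
\end{remark}

For $N=2$, the stability of $u_\eps$ goes back to Mironescu \cite{Mir} and Lieb and Loss
\cite{LL}, and that of $m_\eta$ to Hang and Lin \cite{HL}. For vortices in the whole
space, see \cite{dPFK,Gus,OS}. Global minimality of $u_\eps$ was shown for $N\ge7$ in
\cite{INSZ}, and among gradient fields for $N\ge4$ in \cite{INN}. For $W(t)=t^2/2$ it was
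recently established by Chen, Liu, Wei and Yang \cite{CLWY} when $N=2$, and by Ignat and
Nguyen \cite{IN26} for all $N\ge2$. These two works rely on the minimality of the entire
vortex and on fine estimates for its profile. Their theorems concern the GL model with
that particular potential, and we do not use them.

Our proof differs from that of \cite{IN} in four places.
\begin{itemize}
\item On each sphere we project a perturbation onto a space of dimension $3N$ that
contains the translation modes $\partial_jm$. The first $N$ components of what remains
have mean zero, so the ordinary Poincar\'e inequality applies to them. This replaces
the Helmholtz decomposition, the Bochner identity, the Poincar\'e inequality for
solenoidal fields and the expansion in spherical harmonics.
\item Positivity and monotonicity of the profiles follow together from one reflection and
Picone's identity. No plane has to be moved.
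\item The escaping region is found by one convexity argument and the failure of Hardy's
inequality. Neither a mountain pass nor an entire solution is needed.
\item The $\Sp^N$-valued model is covered by the same computations, without a limit
$\eps\to0$. Local minimality follows in all three models from Fatou's lemma.
\end{itemize}

Several ingredients are borrowed, and are reproved where they are used. The convexity
expansion \eqref{exp} and the estimate for $N\ge7$ come from \cite{INSZ}, and the Hardy
decomposition \eqref{hardy} is used as in \cite{INSZ15}. The use of Poincar\'e's
inequality for fields with zero spherical means is due to Lieb and Loss \cite{LL}. The
factorization by $(f',f/r,g')$ in Step~2 of Proposition~\ref{prop:Q} and the scaling
argument for $\eps^2\ell(\eps)$ are those of \cite{IN}; the factorization has planar
antecedents in \cite{dPFK,Mir,OS}. Proposition~\ref{prop:mon} combines the reflection of
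\cite{GNN}, also used in \cite{IN}, with the comparison method of Brezis and Oswald
\cite{BO}.

Section~\ref{sec:prof} deals with the radial profiles. Section~\ref{sec:stab} deals with
stability and ends with the proof of the three theorems. Regularity at the origin is
checked in Appendix~\ref{app}.

\section{The radial profiles: existence and uniqueness}\label{sec:prof}

Integrals without a domain are taken over $B$, and $\|\cdot\|$ is the norm of $L^2(B)$. By
Lemma~\ref{lem:reg}, a vortex $m$ belongs to $C^2(\bar B)$ and satisfies $|m|\le1$,
$f(0)=0$, $0\le a,b\in C^1(\bar B)$, and $g(0)>0$ if it is escaping. We often use that
$f$ and $g$ solve linear equations, so that their zeros in $(0,1]$ are simple unless
$g\equiv0$.

\begin{theorem}\label{thm:prof}
\begin{enumerate}[(a)]
\item For each $\eps>0$ there is exactly one non-escaping vortex
$\bar m_\eps=(f_\eps n,0)$.
\item Let $\ell(\eps)$ be the first Dirichlet eigenvalue of
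$-\Delta-\eps^{-2}W'(1-f_\eps^2)$ in $B$, and let
\[
\mu=\ell(\eps)+\eta^{-2}\tW'(0).
\]
If $\mu\ge0$, $E_{\eps,\eta}$ has no escaping vortex. If $\mu<0$, it has exactly one, and
$\bar m_\eps$ is unstable.
\item For $2\le N\le6$, $E^{MM}_\eta$ has exactly one escaping vortex. For $3\le N\le6$,
the equator map is unstable and has larger energy than this vortex.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:ell}
The function $\eps^2\ell(\eps)$ is continuous and strictly increasing. If $N\ge7$ or
$W'(1)=0$, it is positive. Otherwise it changes sign, at a point $\eps_0\in(0,\infty)$.
\end{lemma}

\subsection{The three models: Positivity and monotonicity}

\begin{proposition}\label{prop:mon}
Every vortex satisfies $f\ge r$ and $f'>0$ in $(0,1)$. An escaping vortex also satisfies
$g'<0$ in $(0,1)$.
\end{proposition}

\begin{proof}
We treat an escaping vortex. If $g\equiv0$, omit all assertions about $g$ and put $Y=0$
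below.

We have $g'(1)<0$. In the $\Sp^N$-valued model this gives $ff'=-gg'>0$ just to the left
of $1$. In the other models $f'(1)>0$: otherwise $f\le1$ forces $f'(1)=0$, and then
$a(1)=0$ gives $f''(1)=N-1>0$, against $f\le1$. So there is a smallest $s\in[0,1)$ with
\begin{equation}\label{signs}
f>0,\qquad f'>0,\qquad g'<0\qquad\text{in }(s,1).
\end{equation}
Suppose that $s>0$. On $I=(s_0,s)$, where $s_0=\max(0,2s-1)$, write $h_*(r)=h(2s-r)$ for
any function $h$. Reflection reverses the sign of first derivatives, so \eqref{ODE} and
\eqref{signs} give
\begin{equation}\label{refl}
\Delta f_*<\Big(\frac{N-1}{r^2}-a_*\Big)f_*,\qquad
\Delta g_*>(b_*-a_*)g_*\qquad\text{in }I.
\end{equation}

\step1 \emph{$|f|\le f_*$ and $g_*\le g$ in $I$.}
Let $X=f^2-f_*^2$ and $Y=g_*^2-g^2$. For non-vanishing functions $y,z$, Picone's identity
reads
\[
r^{1-N}\Big[r^{N-1}(y^2-z^2)\Big(\frac{y'}y-\frac{z'}z\Big)\Big]'
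=(y^2+z^2)\Big(\frac{y'}y-\frac{z'}z\Big)^2
+(y^2-z^2)\Big(\frac{\Delta y}y-\frac{\Delta z}z\Big).
\]
Integrate it against $r^{N-1}dr$, with $(y,z)=(f,f_*)$ on each component of $\{X>0\}$ and
with $(y,z)=(g_*,g)$ on each component of $\{Y>0\}$.

There are no boundary terms. Indeed $X(s)=Y(s)=0$ and $X(s_0)\le0$, and $Y(s_0)<0$ if
$s_0>0$. Thus $y^2-z^2$ vanishes at every endpoint, except possibly for $Y$ at $r=0$,
where $r^{N-1}$ vanishes. The denominators are non-zero at the endpoints, except at $s$
when $f(s)=0$. In that case $X=O((s-r)^2)$, while $f'/f$ and $f_*'/f_*$ are
$O((s-r)^{-1})$. Hence
\[
\int_I\Big[X_+\Big(\frac{\Delta f}f-\frac{\Delta f_*}{f_*}\Big)
+Y_+\Big(\frac{\Delta g_*}{g_*}-\frac{\Delta g}g\Big)\Big]r^{N-1}dr\le0.
\]
Wherever $X>0$ or $Y>0$, \eqref{refl} shows that the bracket is strictly larger than
\[
(a_*-a)(X_+-Y_+)+(b_*-b)Y_+.
\]
The second term is non-negative because $\tW$ is convex. For the first, note that
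$X-Y=|m|^2-|m|_*^2$. In the $\Sp^N$-valued model $X=Y$ and the term is zero. In the other
models the convexity of $W$ gives $(a_*-a)(X-Y)\ge0$, so the term is non-negative.
Therefore $X\le0$ and $Y\le0$.

\step2 \emph{$s=0$.}
We work just to the left of $s$, where $|f|$ solves the same equation as $f$. In the
extended and GL models, let $D=f_*-|f|\ge0$ and $K=g-g_*\ge0$. By Step~1,
$-2K\le|m|_*^2-|m|^2\le2D$. As $W'$ is non-decreasing and locally Lipschitz,
$-CK\le a-a_*\le CD$. Also $b-b_*\le CK$. Thus \eqref{refl} gives
\[
\Delta D<\Big(\frac{N-1}{r^2}-a\Big)D+(a-a_*)f_*\le CD,\qquad
\Delta K<(b-a)K+(b-b_*+a_*-a)g_*\le CK.
\]
Since $D(s)=K(s)=0$, Hopf's lemma gives $D'(s)<0$ and $K'(s)<0$ for the left derivatives.
If $f(s)=0$, then $|f|=-f$ to the left of $s$ and $D'(s)=0$, which is excluded. So
$f(s)>0$, $2f'(s)=-D'(s)>0$ and $2g'(s)=K'(s)<0$.

In the $\Sp^N$-valued model, $\theta=\arcsin f$ solves
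\[
\Delta\theta=\Big(\frac{N-1}{r^2}-\frac{\tW'(\cos^2\theta)}{\eta^2}\Big)\sin\theta\cos\theta.
\]
The right side is odd and Lipschitz in $\theta$, and decreasing in $r$ when
$0<\theta<\pi/2$. Hence $D=\theta_*-|\theta|\ge0$ satisfies $\Delta D<CD$, and the same
argument gives $\theta(s)>0$ and $\theta'(s)>0$.

In every model the inequalities \eqref{signs} thus hold at $s$, and so slightly to its
left. This contradicts the choice of $s$. Hence $s=0$.

Finally, $r^{N+1}(f/r)'$ vanishes at $0$ and has derivative $-r^Naf\le0$. So $f/r$ is
non-increasing, and $f\ge r$.
\end{proof}

\subsection{The three models: Proof of Theorem~\ref{thm:prof}}

Fix a vortex $m$, and let $E$ be the energy of its model. For
$V=(v,q)\in H^1_0(B,\R^N\times\R)$, put
\[
L[v]=\int|\nabla v|^2-a|v|^2,\qquad T[q]=\int|\nabla q|^2+(b-a)q^2.
\]
Suppose that $m+V$ is admissible, and let $d=|m+V|^2-|m|^2$ and $\tilde d=(g+q)^2-g^2$. By
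\eqref{ODE}, $2\int\nabla m:\nabla V=\int a(d-|V|^2)-b(\tilde d-q^2)$. Therefore
\begin{equation}\label{exp}
2E[m+V]-2E[m]=L[v]+T[q]+\int(R+\tilde R),
\end{equation}
where, by convexity,
\[
R=\frac{W(1-|m|^2-d)-W(1-|m|^2)}{\eps^2}+ad\ge0,\qquad
\tilde R=\frac{\tW(g^2+\tilde d)-\tW(g^2)}{\eta^2}-b\tilde d\ge0.
\]
In the $\Sp^N$-valued model, $d=0$ and $R=0$. We also set
\[
\alpha=2\eps^{-2}W''(1-|m|^2)\ge0,\qquad\beta=2\eta^{-2}\tW''(g^2)g^2\ge0,
\]
except that $\alpha=0$ in the $\Sp^N$-valued model. Then $b'g=\beta g'$, and in the
extended and GL models
\begin{equation}\label{aprime}
a'=-\alpha(ff'+gg').
\end{equation}

Recall that $C_c^\infty(B\setminus\{0\})$ is dense in $H^1_0(B)$. For
$h\in C^1_c(B\setminus\{0\})$ and a non-vanishing $y\in C^2(0,1)$, integration by parts
gives the Hardy decomposition
\begin{equation}\label{hardy}
\int|\nabla(yh)|^2=\int y^2|\nabla h|^2-y\,\Delta y\,|h|^2.
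\end{equation}
In particular, for scalar or vector-valued $h$,
\begin{equation}\label{Lfh}
L[fh]=\int f^2\Big(|\nabla h|^2-\frac{N-1}{r^2}|h|^2\Big).
\end{equation}
If $w\ge0$ is non-decreasing on $(0,1)$ and $h(1)=0$, then
$w(r)|h(r)|^2\le\int_r^1w|h'|^2$ by the Cauchy--Schwarz inequality. Consequently
\begin{equation}\label{P1}
\int_0^1w|h|^2dr\le\int_0^1w|h'|^2dr.
\end{equation}

\begin{lemma}\label{lem:LT}
\begin{enumerate}[(a)]
\item If $v\in H_0^1(B,\R^N)$ has mean zero on almost every sphere $\partial B_r$, then
$L[v]\ge\|v\|^2$.
\item If $m$ is escaping, then $T\ge0$, and $T$ vanishes only on the multiples of $g$.
\item In the extended model, if $T[q]=0$ for some $q\ne0$, then $\alpha\not\equiv0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By density, subtracting spherical means from the approximating maps, we may assume
that $v\in C_c^\infty(B\setminus\{0\})$. Then $h=v/f$ also has zero spherical means. The
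first non-zero eigenvalue of $\Sp^{N-1}$ is $N-1$, so \eqref{Lfh} gives
$L[v]\ge\int f^2|\partial_rh|^2$. Now apply \eqref{P1} on each ray with $w=r^{N-1}f^2$.

(b) The function $g$ is a positive Dirichlet eigenfunction of $-\Delta+b-a$ with eigenvalue
$0$. So this eigenvalue is the first one, and it is simple.

(c) If $\alpha\equiv0$, then $a\equiv a(1)=0$ by \eqref{aprime}, so
$T[q]\ge\|\nabla q\|^2$.
\end{proof}

\begin{lemma}\label{lem:uniq}
Let $m_1,m_2$ be vortices of the same model, with associated forms $L_i,T_i$. If
$T_i[g_2-g_1]\ge0$ for $i=1,2$, then $m_1=m_2$.
\end{lemma}

\begin{proof}
Let $(v,q)=m_2-m_1$, and note that $v=(f_2-f_1)n$ has zero spherical means. Adding the
expansions \eqref{exp} of $E[m_2]$ at $m_1$ and of $E[m_1]$ at $m_2$, we get
\[
0\ge L_1[v]+L_2[v]+T_1[q]+T_2[q]\ge2\|v\|^2+T_1[q]+T_2[q].
\]
So $f_1=f_2$ and $T_1[q]=T_2[q]=0$. This finishes the proof, except in the extended model
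when one of the vortices, say $m_1$, is escaping.

In that case suppose $q\ne0$. By Lemma~\ref{lem:LT}(b), $q$ is a non-zero multiple of
$g_1$, so $|m_1|\ne|m_2|$ at every $r\in(0,1)$. But $a_1=a_2$, by the equation for
$f_1=f_2>0$. Thus the monotone function $W'$ is constant between $1-|m_1|^2$ and
$1-|m_2|^2$. This gives $\alpha_1\equiv0$, contradicting Lemma~\ref{lem:LT}(c).
\end{proof}

The best constant in Hardy's inequality for radial functions in
$C_c^\infty(B\setminus\{0\})$ is $(N-2)^2/4$. It is smaller than $N-1$ when $2\le N\le6$. In
these dimensions we fix $\delta,\tau\in(0,1)$ and a radial
$h_0\in C_c^\infty(B\setminus\bar B_\delta)$ such that
\begin{equation}\label{h0}
\int|\nabla h_0|^2<\tau^2(N-1)\int\frac{h_0^2}{r^2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:prof}]
Lemmas~\ref{lem:uniq} and \ref{lem:LT}(b) show that each model has at most one escaping
and at most one non-escaping vortex. By the direct method, each model has a minimizer
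among the admissible maps of the form $(fn,g)$. Replacing $g$ by $|g|$, we may take
$g\ge0$. This minimizer solves \eqref{ODE}, so either $g>0$ in $(0,1)$ or $g\equiv0$. In the
GL model this proves (a).

(b) At $\bar m_\eps$, the form $T$ has first eigenvalue $\mu$. If $\mu\ge0$,
Lemma~\ref{lem:uniq} would make any escaping vortex equal to $\bar m_\eps$, so there is
none. Let $\mu<0$, and let $q_\eps\in C^2(\bar B)$ be a positive first eigenfunction, which
is radial. By \eqref{exp},
\[
2E[\bar m_\eps+(0,tq_\eps)]-2E[\bar m_\eps]=\mu t^2\|q_\eps\|^2+O(t^4).
\]
So $\bar m_\eps$ is unstable, and the radial minimizer must be escaping.

(c) For $N=2$ the equator map is not in $H^1$. For $3\le N\le6$, let $q(x)=h_0(x/\rho)$.
The second derivative of the energy at $t=0$ along the radial maps
$(n,tq)/\sqrt{1+t^2q^2}$ is
\[
\int|\nabla q|^2-\frac{N-1}{r^2}q^2+\frac{\tW'(0)}{\eta^2}q^2.
\]
By \eqref{h0} and scaling, this is negative for small $\rho$. So in both cases the equator
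map is not a radial minimizer. It is the only possible radial minimizer with $g\equiv0$,
and (c) follows.
\end{proof}

\subsection{The extended model: Proof of Lemma~\ref{lem:ell}}

Write $a_\eps=\eps^{-2}W'(1-f_\eps^2)$, and let $\lambda_1$ be the first Dirichlet
eigenvalue of $-\Delta$ in $B$.

\step1 \emph{Continuity and monotonicity.}
If $\eps_k\to\eps>0$, then $u_{\eps_k}$ is bounded in every $W^{2,p}(B)$, $p<\infty$. Its only
possible limit is $u_\eps$, by uniqueness. So $a_{\eps_k}\to a_\eps$ uniformly, and $\ell$ is
continuous.

Let $0<t<1$. The function $y(r)=f_{t\eps}(tr)$ solves the same equation as $f=f_\eps$, and
$y(1)<1$. We claim that $y\le f$. If not, let $(r_1,r_2)$ be a component of $\{y>f\}$. On it,
\[
\big(r^{N-1}f^2(y/f)'\big)'=\eps^{-2}r^{N-1}yf\,\big[W'(1-f^2)-W'(1-y^2)\big]\ge0.
\]
Moreover $r^{N-1}f^2(y/f)'=r^{N-1}(y'f-yf')\ge0$ at $r_1$, also when $r_1=0$. So $y/f$ is
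non-decreasing on $(r_1,r_2)$, which is incompatible with $y(r_2)=f(r_2)$.

It follows that $a_\eps(r)\le t^2a_{t\eps}(tr)$. Let $q_\eps$ be a first eigenfunction for
$\ell(\eps)$, and use $q_\eps(x/t)$, extended by zero, as a test function for
$\ell(t\eps)$. This gives $\ell(t\eps)<t^{-2}\ell(\eps)$. The inequality is strict because
a first eigenfunction does not vanish in $B$.

\step2 \emph{Lower bounds.}
We have $\ell(\eps)\ge\lambda_1-\eps^{-2}W'(1)$, which is positive if $W'(1)=0$ or if
$\eps$ is large. For $h\in C_c^1(B\setminus\{0\})$ and $f=f_\eps$, integration by parts gives
\[
0\le\int f^2\Big(\partial_rh+\frac{N-2}{2r}h\Big)^2
=\int f^2(\partial_rh)^2-\frac{(N-2)^2}{4r^2}f^2h^2-\frac{N-2}rff'h^2.
\]
Let $N\ge7$. As $f'>0$, \eqref{Lfh} then yields
$\ell(\eps)\ge\frac{(N-2)^2}4-(N-1)>0$.

\step3 \emph{If $2\le N\le6$ and $W'(1)>0$, then $\ell(\eps)<0$ for small $\eps$.}
Suppose that $\ell(\eps)\ge0$, and let $0<\rho\le1$. Take $h=h_0(\cdot/\rho)$ in \eqref{Lfh}.
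Since $f_\eps$ is increasing,
\[
f_\eps(\delta\rho)^2(N-1)\int\frac{h_0^2}{r^2}\le f_\eps(\rho)^2\int|\nabla h_0|^2.
\]
By \eqref{h0}, $f_\eps(\delta\rho)\le\tau f_\eps(\rho)$. Iterating, $f_\eps\le\tau^k$ on
$(0,\delta^k)$ for every $k$. Fix $k$, independent of $\eps$, with $W'(1-\tau^{2k})>0$.
Testing with the first Dirichlet eigenfunction of $B_{\delta^k}$ gives
\[
0\le\ell(\eps)\le\lambda_1\delta^{-2k}-\eps^{-2}W'(1-\tau^{2k}),
\]
which fails for small $\eps$. \qed

\section{Stability of the vortices}\label{sec:stab}

The second variation of the energy at a vortex $m$ is
\begin{equation}\label{Q}
Q[V]=L[v]+T[q]+\int\alpha(m\cdot V)^2+\beta q^2,\qquad V=(v,q)\in H_0^1(B,\R^{N+1}).
\end{equation}
It is considered on \emph{tangent} fields $V$. This means no restriction in the extended
model, $q=0$ in the GL model, and $m\cdot V=0$ in the $\Sp^N$-valued model. It is
\emph{positive definite} if $Q[V]>0$ for all tangent $V\ne0$.

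\subsection{The three models: A splitting of the second variation}

\begin{proposition}\label{prop:Q}
For each vortex $m$ there is $c>0$ with the following property. If $V=(v,q)$ is tangent,
and $q=0$ in case $m$ is non-escaping, then $Q[V]\ge c\|v\|^2$.
\end{proposition}

\begin{proof}
By density we may assume that $V\in C_c^2(B\setminus\{0\})$. (In the $\Sp^N$-valued model,
replace smooth approximations $V_k$ by $V_k-(m\cdot V_k)m$.)

\step1 \emph{The splitting.}
Let $\mathcal Z\subset L^2(\Sp^{N-1},\R^{N+1})$ be the span of the $3N$ maps
\[
(e_j,0),\qquad(n_jn,0),\qquad(0,n_j),\qquad1\le j\le N.
\]
This space is invariant under the Laplacian $\Delta_\Sp$ of the sphere, because
\[
-\Delta_\Sp n_j=(N-1)n_j,\qquad-\Delta_\Sp(n_jn)=2Nn_jn-2e_j.
\]
It is clearly invariant under multiplication by $e_{N+1}\otimes e_{N+1}$. For each $r$ it
is also invariant under multiplication by $m\otimes m$: if $Z\in\mathcal Z$, then
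$m\cdot Z$ is a linear function of $n$, and $n_jm\in\mathcal Z$.

Let $\Pi$ be the orthogonal projection onto $\mathcal Z$, applied on each sphere
$\partial B_r$. It commutes with the three symmetric operators above, with $\partial_r$,
and with multiplication by radial functions. Hence $\Pi$ preserves the constraints $q=0$
and $m\cdot V=0$, and
\[
Q[V]=Q[\Pi V]+Q[V-\Pi V].
\]
Write $V-\Pi V=(v^\perp,q^\perp)$. Since $\mathcal Z$ contains the constants $(e_j,0)$, the
map $v^\perp$ has zero spherical means. Lemma~\ref{lem:LT}(a,b) gives
\begin{equation}\label{perp}
Q[V-\Pi V]\ge L[v^\perp]+T[q^\perp]\ge\|v^\perp\|^2.
\end{equation}

\step2 \emph{The translation modes.}
There are $\sigma,\psi,\kappa\in C_c^2((0,1),\R^N)$ with
\[
\Pi V=\big(\psi+((\sigma-\psi)\cdot n)\,n,\ \kappa\cdot n\big).
\]
For $\xi\in\R^N$, the spherical mean of $(\xi\cdot n)^2$ is $|\xi|^2/N$, and that of
$|\nabla_\Sp((\xi\cdot n)n)|^2$ is $2(N-1)|\xi|^2/N$. Therefore
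\begin{align*}
NQ[\Pi V]=\int&|\sigma'|^2+(N-1)|\psi'|^2+|\kappa'|^2
+\frac{N-1}{r^2}\big(2|\sigma-\psi|^2+|\kappa|^2\big)\\
&-a\big(|\sigma|^2+(N-1)|\psi|^2+|\kappa|^2\big)+(b+\beta)|\kappa|^2
+\alpha|f\sigma+g\kappa|^2.
\end{align*}
Put $\phi=f/r$. The field $\partial_jm$ corresponds to
$(\sigma,\psi,\kappa)=(f',\phi,g')e_j$, and \eqref{ODE} gives
\begin{gather*}
\Delta f'=\frac{2(N-1)}{r^2}(f'-\phi)-af'-a'f,\qquad
\Delta\phi=\frac2{r^2}(\phi-f')-a\phi,\\
\Delta g'=\Big(\frac{N-1}{r^2}+b+\beta-a\Big)g'-a'g.
\end{gather*}
By Proposition~\ref{prop:mon} we can write $\sigma=f'\hat\sigma$, $\psi=\phi\hat\psi$ and
$\kappa=g'\hat\kappa$, with $\hat\kappa=0$ if $g\equiv0$. Three applications of
\eqref{hardy} yield
\[
NQ[\Pi V]=\int f'^2|\hat\sigma'|^2+(N-1)\phi^2|\hat\psi'|^2+g'^2|\hat\kappa'|^2
+\frac{2(N-1)}{r^2}f'\phi\,|\hat\sigma-\hat\psi|^2+J,
\]
where
\[
J=a'\big(ff'|\hat\sigma|^2+gg'|\hat\kappa|^2\big)+\alpha|ff'\hat\sigma+gg'\hat\kappa|^2.
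\]
In the extended and GL models, \eqref{aprime} gives
$J=-\alpha ff'gg'|\hat\sigma-\hat\kappa|^2\ge0$. In the $\Sp^N$-valued model, the relations
$ff'+gg'=0$ and $f\sigma+g\kappa=0$ give $\hat\sigma=\hat\kappa$, and so $J=0$.

Finally, $1\le\phi\le C$ and $0<f'\le C$. We keep the second and fourth terms, and use
\eqref{P1} with $w=r^{N-1}$. This gives
\[
Q[\Pi V]\ge c_1\int|\hat\psi|^2+|\sigma-f'\hat\psi|^2\ge c_2\int|\psi|^2+|\sigma|^2\ge
c_2\|v-v^\perp\|^2
\]
for some $c_1,c_2>0$. Together with \eqref{perp}, this proves the proposition.
\end{proof}

\subsection{The three models: From stability to local minimality}

\begin{lemma}\label{lem:loc}
If $Q$ is positive definite, there is $c>0$ such that
$E[m+V]\ge E[m]+c\|\nabla V\|^2$ whenever $m+V$ is admissible and $\|\nabla V\|\le c$.
\end{lemma}

\begin{proof}
Otherwise there are admissible maps $m+t_kZ_k$ with $\|\nabla Z_k\|=1$, $t_k\to0^+$ and
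\[
\limsup_{k\to\infty}t_k^{-2}\big(E[m+t_kZ_k]-E[m]\big)\le0.
\]
Along a subsequence, $Z_k\to Z$ weakly in $H^1_0$, strongly in $L^2$ and almost
everywhere. The limit is tangent; in the $\Sp^N$-valued model this follows from
$2m\cdot Z_k=-t_k|Z_k|^2$. By Taylor's formula, the non-negative remainders in \eqref{exp}
satisfy $t_k^{-2}(R+\tilde R)\to\alpha(m\cdot Z)^2+\beta Z_{N+1}^2$ almost everywhere.
Fatou's lemma gives
\[
0\ge Q[Z]+\big(1-\|\nabla Z\|^2\big).
\]
Both terms are non-negative. The first vanishes only if $Z=0$, and then the second
equals $1$.
\end{proof}

The next lemma is needed only in the exceptional cases of Theorem~\ref{thm:ext}(c).

\begin{lemma}\label{lem:deg}
If $\mu=0$, then $\bar m_\eps$ is a strict local minimizer of $E_{\eps,\eta}$.
\end{lemma}

\begin{proof}
Here $T\ge0$, with kernel spanned by the radial function $q_\eps>0$. Suppose that
$0\ne V_k\to0$ in $H_0^1$ and $E[\bar m_\eps+V_k]\le E[\bar m_\eps]$. Write
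\[
V_k=(0,s_kq_\eps)+t_kZ_k,\qquad\int(Z_k)_{N+1}\,q_\eps=0,\qquad
\|\nabla Z_k\|+\frac{s_k^2}{t_k}=1,
\]
with $s_k\to0$ and $t_k\to0^+$. Along a subsequence, $s_k^2/t_k\to\gamma$ and
$Z_k\to Z=(z,y)$ as in the previous proof. The quantity $d$ in \eqref{exp} satisfies
$d_k/t_k\to2u_\eps\cdot z+\gamma q_\eps^2$ almost everywhere, and $s_kq_\eps$ does not
contribute to $T$. So Fatou's lemma gives
\[
0\ge L[z]+\int\alpha\Big(u_\eps\cdot z+\frac\gamma2q_\eps^2\Big)^2+T[y]
+\big((1-\gamma)^2-\|\nabla Z\|^2\big).
\]
Let $\Pi(z,0)=(z-z^\perp,0)$. On each sphere $u_\eps\cdot(z-z^\perp)$ is linear in $n$, so it
is orthogonal to $u_\eps\cdot z^\perp$ and to $q_\eps^2$. The first two terms therefore add
up to
\[
Q[(z-z^\perp,0)]+L[z^\perp]+\int\alpha\Big(u_\eps\cdot z^\perp+\frac\gamma2q_\eps^2\Big)^2.
\]
All the terms are now non-negative, so they all vanish. Proposition~\ref{prop:Q} and
Lemma~\ref{lem:LT}(a) give $z=0$. Since $y$ is orthogonal to $q_\eps$, also $y=0$. Then
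$\gamma=1$ and $\int\alpha q_\eps^4=0$, which contradicts Lemma~\ref{lem:LT}(c).
\end{proof}

\subsection{Proof of the main theorems}

The assertions on existence, uniqueness and instability are contained in
Theorem~\ref{thm:prof}, apart from the description of the escaping region. By
Lemma~\ref{lem:loc}, local minimality holds whenever $Q$ is positive definite.

\begin{proof}[Proof of Theorems~\ref{thm:GL} and \ref{thm:MM}]
If $V$ is tangent and $Q[V]\le0$, then $v=0$ by Proposition~\ref{prop:Q}. In the GL model
$q=0$ by definition. In the $\Sp^N$-valued model $gq=m\cdot V=0$, so again $q=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
(a) Let $m$ be escaping and $Q[V]\le0$. By Proposition~\ref{prop:Q}, $v=0$. Then
$T[q]+\int\alpha g^2q^2\le0$. By Lemma~\ref{lem:LT}(b), $q$ is a multiple of $g$, and by
Lemma~\ref{lem:LT}(c) this multiple is zero.

(b) An escaping vortex exists exactly when $\mu<0$. By Lemma~\ref{lem:ell}, this never
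happens if $N\ge7$ or $W'(1)=0$. In the remaining cases it happens exactly when
$\eps<\eps_0$ and
\[
\eta>\eta_0(\eps):=\eps\,\Big(\frac{\tW'(0)}{-\eps^2\ell(\eps)}\Big)^{1/2}.
\]
The second factor is continuous and non-decreasing on $(0,\eps_0)$. Hence so is $\eta_0$,
and $\eta_0(\eps)\to0$ as $\eps\to0$.

(c) Now $\mu\ge0$. At $\bar m_\eps$ we have $g=\beta=0$, so
\[
Q[V]=Q[(v,0)]+T[q]\ge c\|v\|^2+\mu\|q\|^2.
\]
Thus $Q$ is positive definite if $\mu>0$. By Lemma~\ref{lem:ell}, $\mu=0$ exactly in cases
(i) and (ii). There $Q\ge0$, its kernel is spanned by $(0,q_\eps)$ with $q_\eps$ a positive
first eigenfunction of $T$, and Lemma~\ref{lem:deg} applies.
\end{proof}

\appendix
\section{Regularity at the origin}\label{app}

Besides linear elliptic theory \cite{GT}, we use one classical fact
\cite[Chapter~VI]{Gia}: a continuous $H^1$ weak solution of a system
$\Delta m=\Phi(x,m,\nabla m)$ with $|\Phi|\le C(1+|\nabla m|^2)$ is locally of class
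$C^{1,\gamma}$ for some $\gamma>0$.

\begin{lemma}\label{lem:reg}
Every vortex satisfies $m\in C^2(\bar B)$, $|m|\le1$, $f(0)=0$ and
$0\le a,b\in C^1(\bar B)$. If it is escaping, then $g(0)>0$.
\end{lemma}

\begin{proof}
By \eqref{ODE}, $-\Delta m=am-bge_{N+1}$ in $B\setminus\{0\}$. Recall that a point has zero
capacity.

Consider first the extended and GL models. Where $|m|>1$ we have $a\le0$, so
$|m|\Delta|m|\ge m\cdot\Delta m\ge0$. Thus $(|m|-1)_+\in H_0^1(B)$ is subharmonic in
$B\setminus\{0\}$, and so it vanishes. The equation now has a bounded right side and holds
in all of $B$. Linear theory gives $m\in C^2(\bar B)$.

In the $\Sp^N$-valued model the right side is in $L^1$, and again the equation holds in
$B$. Since $a\ge0$ and $b$ is bounded, $-\Delta g+Cg\ge0$. By the weak Harnack inequality,
$g\ge c>0$ near $0$. Integrating the equation for $g$ over $B_r$ gives
\[
-r^{N-1}g'(r)=\int_0^r(a-b)g\,t^{N-1}dt.
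\]
Hence $g'\le Cr$, so the bounded function $g$ has a limit at $0$, and so does $f^2=1-g^2$.
Suppose the latter limit is positive. Then $a\ge(N-1)f^2/r^2\ge c/r^2$ near $0$. For $N=2$
this contradicts $a\in L^1$. For $N\ge3$ the formula gives $-g'\ge c/r$ near $0$, which is
impossible for bounded $g$. So $f\to0$ at $0$, and $m$ is continuous. The fact quoted above
and Schauder estimates give $m\in C^2(\bar B)$.

In all the models, the properties of $a$ and $b$ now follow from their definitions. The
continuity of $m$ gives $f(0)=0$, and the strong maximum principle gives $g(0)>0$ for an
escaping vortex.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{BO} H. Brezis and L. Oswald, Remarks on sublinear elliptic equations,
\emph{Nonlinear Anal.} 10 (1986), 55--64.

\bibitem{CLWY} H.-G. Chen, Y. Liu, J. Wei and W. Yang, On Brezis' open problem 2.2,
arXiv:2608.15957 (2026).

\bibitem{dPFK} M. del Pino, P. Felmer and M. Kowalczyk, Minimality and nondegeneracy of
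degree-one Ginzburg--Landau vortex as a Hardy's type inequality,
\emph{Int. Math. Res. Not.} (2004), 1511--1527.

\bibitem{Gia} M. Giaquinta, \emph{Multiple integrals in the calculus of variations and
nonlinear elliptic systems}, Princeton University Press, 1983.

\bibitem{GNN} B. Gidas, W.-M. Ni and L. Nirenberg, Symmetry and related properties via the
maximum principle, \emph{Comm. Math. Phys.} 68 (1979), 209--243.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations
of second order}, 2nd ed., Springer, 1983.

\bibitem{Gus} S. Gustafson, Symmetric solutions of the Ginzburg--Landau equation in all
dimensions, \emph{Int. Math. Res. Not.} (1997), 807--816.

\bibitem{HL} F. B. Hang and F. H. Lin, Static theory for planar ferromagnets and
antiferromagnets, \emph{Acta Math. Sin. (Engl. Ser.)} 17 (2001), 541--580.

\bibitem{INN} R. Ignat, M. Nahon and L. Nguyen, Minimality of vortex solutions to
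Ginzburg--Landau type systems for gradient fields in the unit ball in dimension $N\ge4$,
\emph{Arch. Ration. Mech. Anal.} 249 (2025), article 14.

\bibitem{IN} R. Ignat and L. Nguyen, Local minimality of $\R^N$-valued and $\Sp^N$-valued
Ginzburg--Landau vortex solutions in the unit ball $B^N$,
\emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire} 41 (2024), 663--724;
preprint arXiv:2111.07669.

\bibitem{IN26} R. Ignat and L. Nguyen, Global minimality of the degree-one Ginzburg--Landau
vortex solution in the unit ball in dimensions $n\ge2$, arXiv:2609.35398 (2026).

\bibitem{INSZ15} R. Ignat, L. Nguyen, V. Slastikov and A. Zarnescu, Stability of the melting
hedgehog in the Landau--de Gennes theory of nematic liquid crystals,
\emph{Arch. Ration. Mech. Anal.} 215 (2015), 633--673.

\bibitem{INSZ} R. Ignat, L. Nguyen, V. Slastikov and A. Zarnescu, Uniqueness of degree-one
Ginzburg--Landau vortex in the unit ball in dimensions $N\ge7$,
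\emph{C. R. Math. Acad. Sci. Paris} 356 (2018), 922--926.

\bibitem{LL} E. H. Lieb and M. Loss, Symmetry of the Ginzburg--Landau minimizer in a disc,
\emph{Journ\'ees \'Equations aux D\'eriv\'ees Partielles} (1995), article 18.

\bibitem{Mir} P. Mironescu, On the stability of radial solutions of the Ginzburg--Landau
equation, \emph{J. Funct. Anal.} 130 (1995), 334--344.

\bibitem{OS} Yu. N. Ovchinnikov and I. M. Sigal, Ginzburg--Landau equation I. Static
vortices, in \emph{Partial differential equations and their applications},
CRM Proc. Lecture Notes 12, Amer. Math. Soc., 1997, 199--220.
\end{thebibliography}

\end{document}
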